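\documentclass{article}

\usepackage{amsmath, amssymb, amsthm, amsfonts}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\title{Irreducibility of periodic curves in the cosine family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the curves $\Per_p(\rho)$ of cosine functions $ae^z+be^{-z}$ having a cycle of exact period $p$ and multiplier $\rho$. We prove that they are irreducible for every period and every multiplier. In particular, all the sections $\mathcal{S}_p$ of maps with a superattracting cycle are connected. This answers, for the cosine family, the question that Milnor asked for cubic polynomials. The corresponding curves of marked cycles have infinite genus, unless $p=1$ or $(p,\rho)=(2,0)$.
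\end{abstract}

\section{Introduction}\label{sec: introduction}

A two-dimensional parameter space of holomorphic maps is usually studied through the curves on which one cycle has a prescribed period and multiplier. Milnor developed this approach for quadratic rational maps (\cite{Mil93}) and for cubic polynomials (\cite{Mil09}). Much is known about the hyperbolic components in such curves (see \cite{Roe07,Wan21}). The most basic global question about the curves themselves, raised by Milnor, is whether they are irreducible.

For cubic polynomials with a periodic critical point, the question was answered by Arfeux and Kiwi (\cite{AK23}). For quadratic rational maps with a periodic critical point, Ramadas (\cite{Ram22}) showed that a positive answer follows from the irreducibility of the Gleason polynomials. Both works concern the multiplier $0$, and both deal with algebraic curves. In a transcendental family the curves are only analytic, so they could have infinitely many components, and there is no projective compactification in which to look for their ends.

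This paper is about the cosine family
$$f_{a,b}(z)=ae^z+be^{-z}, \qquad (a,b)\in(\C^*)^2 .$$
Following Milnor, Qiu and Wang (\cite{QW26}) introduced the sections $\mathcal{S}_p$ of maps with a superattracting cycle of period $p$. They studied the first section $\mathcal{S}_1$, which is a punctured plane, and showed that its hyperbolic components are bounded by Jordan curves. We study all periods and all multipliers. For $p\ge 1$ and $\rho\in\C$, let $\Per_p(\rho)$ be the closure in $(\C^*)^2$ of
$$\{(a,b): f_{a,b}\text{ has a cycle of exact period } p \text{ and multiplier }\rho\}.$$
The closure adds points only when $\rho=1$, and $\mathcal{S}_p=\Per_p(0)$.

\begin{theorem}\label{thm: irreducible}
For every $p\ge 1$ and every $\rho\in\C$, the set $\Per_p(\rho)$ is a non-empty irreducible analytic curve in $(\C^*)^2$. In particular, every section $\mathcal{S}_p$ is irreducible and connected.
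\end{theorem}

We know of no published theorem of this kind that covers all periods and all multipliers in a two-dimensional family.

We prove slightly more. Let $\mathcal{P}_p(\rho)$ be the normalization of the curve of pairs consisting of a map and such a cycle (see \S\ref{sec: basic properties}). We show that this Riemann surface is connected. The next theorem says that only the first few of these surfaces are parameter \emph{planes}.

\begin{theorem}\label{thm: genus}
The surface $\mathcal{P}_p(\rho)$ is connected. It has genus zero if $p=1$ or $(p,\rho)=(2,0)$, and infinite genus in all other cases.
\end{theorem}

Hyperbolic components with the same period are therefore linked to each other in the following sense.

\begin{corollary}\label{cor: attracting}
For every $p\ge1$, the set of parameters $(a,b)$ for which $f_{a,b}$ has an attracting cycle of exact period $p$ is connected.
\end{corollary}

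The general plan is to go to infinity along a component, to label the points of the cycle by symbols there, and to change the symbols by moving one critical value around the cycle. This plan comes from the study of escape regions of cubic polynomials (\cite{Mil09,BKM10}), and the use of such loops to prove irreducibility is due to Arfeux and Kiwi (\cite{AK23}). Our way of carrying it out is different. Every component contains cycles of arbitrarily large diameter. For these cycles the effect of a loop can be computed directly, so that neither Thurston's theorem nor quasiconformal surgery is needed. The main difficulty is that several points of the cycle may cluster together and be moved in the same way by every such loop. We break these clusters with the argument principle.

The paper is organized as follows. In \S\ref{sec: basic properties} we write down the equations of the curve, prove a path lifting property, and find large cycles on every component. In \S\ref{sec: monodromy} we compute the monodromy of large cycles. In \S\ref{sec: separation} we show that the points of a cycle can be moved far apart from each other. Theorem \ref{thm: irreducible} and Corollary \ref{cor: attracting} are proved in \S\ref{sec: irreducibility}, and the genus is found in \S\ref{sec: genus}.

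\section{Basic Properties}\label{sec: basic properties}

We fix $p$ and $\rho$, and all constants may depend on them. Indices are taken modulo $p$. For the standard facts on analytic sets, we refer to \cite{Chi89}.

\subsection{The curve of marked cycles}

We use the normal form
$$F(x)=\beta+\frac{\cos\pi x}{t},\qquad (t,\beta)\in\C^*\times\C .$$
The change of variable $z=\pi i(x-\beta)$ conjugates $F$ to $f_{a,b}$ with $a=\frac{\pi i}{2t}e^{\pi i\beta}$ and $b=\frac{\pi i}{2t}e^{-\pi i\beta}$. The map $(t,\beta)\mapsto(a,b)$ is a covering of $(\C^*)^2$, whose deck group is generated by $(t,\beta)\mapsto(-t,\beta+1)$.

For $x=(x_0,\ldots,x_{p-1})\in\C^p$ put $y_j=\cos\pi x_j$. Let $\mathcal{C}$ be the closure in $\C^*\times\C^p$ of the set of $(t,x)$ with pairwise distinct $x_j$ such that
\begin{gather}
y_i-y_j=t\,(x_{i+1}-x_{j+1})\quad\text{for all } i,j, \label{eq: cycle}\\
\prod_j(-\pi\sin\pi x_j)=\rho\, t^p. \label{eq: multiplier}
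\end{gather}
By \eqref{eq: cycle}, the number $\beta=x_{j+1}-y_j/t$ does not depend on $j$, and $F(x_j)=x_{j+1}$. Equation \eqref{eq: multiplier} says that the multiplier is $\rho$. The critical values $u=\beta+1/t$ and $v=\beta-1/t$ of $F$ satisfy
\begin{equation}\label{eq: critical values}
1-y_j=t\,(u-x_{j+1}),\qquad 1+y_j=t\,(x_{j+1}-v).
\end{equation}

The set $\mathcal{C}$ is a union of irreducible components of the analytic set defined by \eqref{eq: cycle} and \eqref{eq: multiplier}. It is invariant under the cyclic shift $\sigma$ of the indices and under
$$T(t,x)=(-t,\,x_0+1,\ldots,x_{p-1}+1).$$
Note that $T$ changes the sign of every $y_j$ and replaces $u$ by $v+1$.

By \eqref{eq: multiplier}, at every point of $\mathcal{C}$ there is an index $j$ with $|\sin\pi x_j|\le|\rho|^{1/p}|t|$. We call such an index \emph{critical}. For a critical index,
\begin{equation}\label{eq: critical index}
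y_j=1+O(|t|^2),\ \ x_{j+1}=u+O(|t|),\quad\text{or}\quad y_j=-1+O(|t|^2),\ \ x_{j+1}=v+O(|t|).
\end{equation}

\begin{lemma}\label{lm: proper}
The map $\mathcal{C}\to\C^*\times\C$, $(t,x)\mapsto(t,\beta)$, is proper. If two of the $x_j$ coincide at a point of $\mathcal{C}$, then $\rho=1$.
\end{lemma}
\begin{proof}
If $(t,\beta)$ stays in a compact set, then by \eqref{eq: critical index} one point of the cycle stays bounded, and so do its first $p$ iterates. If two of the $x_j$ coincide, then two fixed points of $F^p$ have merged in the limit, so the multiplier is $1$.
\end{proof}

Put
$$\Psi=\max_{i,j}|x_i-x_j|,\qquad Q=\sum_j(x_j-x_0)^2 .$$
Both functions are defined on the quotient $\mathcal{C}/T^2$.

\begin{lemma}\label{lm: growth}
On $\mathcal{C}$ we have
\begin{gather}
|\im x_j|\le C\log(2+|t|)+C\log(2+\Psi), \label{eq: imaginary}\\
\re Q\ge \Psi^2/8-C\log^2(2+|t|). \label{eq: Q}
\end{gather}
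The map $(t,\re Q):\mathcal{C}/T^2\to\C^*\times\R$ is proper. The set $\mathcal{C}$ has pure dimension one, and the fibers of $t$ are discrete.
\end{lemma}
\begin{proof}
Comparing with a critical index in \eqref{eq: cycle} gives $|y_j|\le 1+C|t|+|t|\Psi$, and \eqref{eq: imaginary} follows. Since
$$\re Q=\sum_j|x_j-x_0|^2-2\sum_j(\im (x_j-x_0))^2,$$
we obtain \eqref{eq: Q}. The two inequalities imply properness.

On an irreducible component of a fiber of $t$ in $\mathcal{C}/T^2$, the function $\re Q$ attains its minimum and is therefore constant. So the component is compact. The holomorphic functions $x_j-x_0$ and $e^{\pi ix_0}$ are then constant on it, and it is a point. On the other hand, \eqref{eq: cycle} and \eqref{eq: multiplier} amount to $p$ equations in $p+1$ variables, so every component of $\mathcal{C}$ has dimension at least one.
\end{proof}

Let $\hat{\mathcal{C}}$ be the normalization of $\mathcal{C}$, and define
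$$\mathcal{P}_p(\rho)=\hat{\mathcal{C}}/\langle T,\sigma\rangle .$$
By Lemma \ref{lm: proper}, the natural map $\mathcal{P}_p(\rho)\to(\C^*)^2$ is proper, and its image is $\Per_p(\rho)$. By Remmert's theorem this image is an analytic curve. It is irreducible if $\mathcal{P}_p(\rho)$ is connected. So Theorem \ref{thm: irreducible} follows once we show that $\mathcal{P}_p(\rho)$ is non-empty and connected.

\subsection{Lifting of paths}

\begin{lemma}\label{lm: lifting}
Let $\eta>0$ be small and $0<|t_0|\le\eta$. On every connected component of the part of $\hat{\mathcal{C}}$ lying over the disk $|t/t_0-1|\le\eta$, each $x_j$ has oscillation $O(\sqrt\eta)$.
\end{lemma}
\begin{proof}
Take a path in such a component, starting at $(t^0,x^0)$. As long as $|x_j-x^0_j|\le1$ for all $j$, equation \eqref{eq: cycle} gives
$$y_i-y_j=\frac{t}{t^0}(y^0_i-y^0_j)+O(\eta).$$
Let $j_0$ be a critical index at the initial point and put $e=y_{j_0}-y^0_{j_0}$. Then $e$ is bounded, and
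$$y_j=y^0_j+e+O\big(\eta(1+|y^0_j|)\big)\quad\text{for all } j.$$
At each point of the path, apply this to an index $j$ that is critical at that point. We find that $y^0_j$ is bounded and that $e=\pm1-y^0_j+O(\eta)$. So $e$ stays in a union of $2p$ disks of radius $O(\eta)$. As $e$ is continuous and starts at $0$, we get $e=O(\eta)$.

Thus $y_j$ stays in a disk of radius $O(\eta(1+|y_j^0|))$ about $y^0_j$. The components of the preimage of such a disk under $\cos\pi x$ have diameter $O(\sqrt\eta)$. In particular $|x_j-x_j^0|$ never reaches $1$.
\end{proof}

The components in Lemma \ref{lm: lifting} are compact, so they are finite branched coverings of the disk. Hence there is $\eta_0>0$ with the following property. \emph{Every path in $\{0<|t|<\eta_0\}$ has a lift to $\hat{\mathcal{C}}$ from any initial point above its starting point. If the path has length $L$ in the metric $|dt/t|$, then each $x_j$ changes by $O(1+L)$ along any lift.}

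\subsection{Large cycles}

The way of counting sheets in the next proof is in the spirit of the classical theory of implicit functions and of analytic multifunctions. We use Rad\'o's theorem: a continuous function that is holomorphic outside its zero set is holomorphic (see \cite{Ran95}).

\begin{lemma}\label{lm: large cycles}
Let $p\ge2$ and $0<|t_0|<\eta_0$. On every component $Z$ of $\hat{\mathcal{C}}/T^2$, the function $\Psi$ is unbounded on the fiber over $t_0$.
\end{lemma}
\begin{proof}
Suppose not. Then the fiber is finite by Lemma \ref{lm: growth}. By Lemma \ref{lm: lifting}, all fibers of $Z$ over $0<|t|<\eta_0$ have the same number $N\ge0$ of points, counted with multiplicity.

For $n\ge1$ and $t\in\C^*$, let $m_n(t)$ be the least possible sum of $\re Q$ over $n$ points of the fiber of $Z$, counted with multiplicity. Put $m_n(t)=+\infty$ if the fiber has fewer than $n$ points. The map $t:Z\to\C^*$ is open, so Lemma \ref{lm: growth} shows that $m_n:\C^*\to\R\cup\{+\infty\}$ is continuous. Where it is finite, it is locally a minimum of finitely many harmonic functions, outside a discrete set. So $m_n$ is superharmonic or identically $+\infty$. Since $m_{N+1}=+\infty$ on an open set, it is identically $+\infty$. Hence every fiber has at most $N$ points, and $N\ge1$.

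Outside the closed set $E=\{m_N=+\infty\}$, the sum $q(t)$ of $Q$ over the fiber is holomorphic, and $\re q=m_N$. By Rad\'o's theorem, $e^{-q}$ extends to a holomorphic function on $\C^*$ with zero set $E$. So $E$ is discrete, and it is empty because $q$ is single-valued. By \eqref{eq: Q} we have $\re q\ge-C\log^2(2+|t|)$. Therefore $q$ extends over $0$ and is constant.

Using \eqref{eq: Q} again, we get $\Psi=O(\log(2+|t|))$ on $Z$. The symmetric functions of the values of $x_j-x_0$ on the fibers are then constant, so each $x_j-x_0$ is constant on $Z$. Let $t\to0$ along a sequence in $Z$. By \eqref{eq: cycle} and \eqref{eq: critical index}, along a subsequence all the $y_j$ tend to $1$, or all tend to $-1$. Thus the constants $x_j-x_0$ are even integers. Then all the $y_j$ are equal on $Z$, and by \eqref{eq: cycle} so are all the $x_j$. This contradicts $p\ge2$.
\end{proof}

\subsection{Periods one and two}

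\begin{lemma}\label{lm: low periods}
Theorems \ref{thm: irreducible} and \ref{thm: genus} hold for $p\le2$.
\end{lemma}
\begin{proof}
\textbf{Case 1: $p=1$.} The equation is $-\pi\sin\pi x_0=\rho t$. If $\rho\ne0$, then $\mathcal{P}_1(\rho)=(\C\setminus\Z)/\Z$. If $\rho=0$, the components $x_0\in\Z$ are permuted simply transitively by the powers of $T$, and $\mathcal{P}_1(0)=\C^*$.

\textbf{Case 2: $p=2$ and $\rho=0$.} Up to $T$ and $\sigma$ we have $x_0=0$. Then $t=(1-\cos\pi x_1)/x_1$, and $\mathcal{P}_2(0)=\C\setminus2\Z$.

\textbf{Case 3: $p=2$ and $\rho\neq0$.} Put $X=\frac\pi2(x_1-x_0)$ and $Y=\frac\pi2(x_1+x_0)$. For $X\neq 0$ the equations become $t=\pi\sin X\sin Y/X$ and
$$\sin^2Y\,(X^2-\rho\sin^2X)=X^2\sin^2X .$$
Since $t\ne0$, the function $X$ is not constant on any component. The map $T$ adds $\pi$ to $Y$, and $\sigma$ changes the sign of $X$. So, up to a discrete set, $\mathcal{P}_2(\rho)$ is the double cover of the $X^2$-plane given by
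$$\cos^2Y=\frac{X^2\cos^2X-\rho\sin^2X}{X^2-\rho\sin^2X},\qquad Y\in\C/\pi\Z .$$
The right side has two simple zeros near each large odd multiple of $\pi/2$. Around each of them the sheets $\pm Y$ are exchanged. Hence the cover is connected and has infinite genus.
\end{proof}

From now on $p\ge3$. We let $\mathcal{W}\subset\hat{\mathcal{C}}$ be the preimage of a component of $\mathcal{P}_p(\rho)$. Lifts of paths starting in $\mathcal{W}$ stay in $\mathcal{W}$, and $\mathcal{W}$ is invariant under $T$ and $\sigma$.

\section{Monodromy of large cycles}\label{sec: monodromy}

\subsection{Shapes}

We look at cycles whose diameter is comparable to $1/|t|$, and we rescale them.

\begin{definition}\label{def: shape}
A \emph{shape} is a pair $(\xi,\xi_*)$, where $\xi\in\R^p$ is a non-constant vector and $\xi_*$ is one of its coordinates. Put $d_j=\xi_*-\xi_{j+1}$. The index $j$ is \emph{pinned} if $d_j=0$, and \emph{free} otherwise. For a coordinate $\omega\ne\xi_*$ of $\xi$, the set $\{j:\xi_{j+1}=\omega\}$ is the \emph{class} of $\omega$. The \emph{exceptional set} is
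$$\Sigma=\{0\}\cup\{2/d_j: j\text{ free}\}\subset\R.$$
A point of $\hat{\mathcal{C}}$ is \emph{$\epsilon$-close} to the shape at scale $M$ if $|u/M-\xi_*|\le\epsilon$ and $|x_j/M-\xi_j|\le\epsilon$ for all $j$.
\end{definition}

At scale $M$ we use the parameter $\tau=Mt$. By \eqref{eq: critical values}, an $\epsilon$-close point satisfies
\begin{equation}\label{eq: model}
y_j=1-\tau d_j+O(\epsilon|\tau|).
\end{equation}

\begin{lemma}\label{lm: persistence}
Fix a shape and a compact set $K\subset\C\setminus\Sigma$. Let $\epsilon$ be small, let $L>0$, and let $M$ be large in terms of $\epsilon$ and $L$. If a lift of a $\tau$-path in $K$ of length at most $L$ starts at an $\epsilon$-close point, then it remains $2\epsilon$-close. Along it, every critical index $j$ is pinned and satisfies $u=x_{j+1}+O(1/M)$.
\end{lemma}
\begin{proof}
Each $x_j$ changes by $O(1)$ along the lift. As long as the point is $2\epsilon$-close, \eqref{eq: model} shows that $y_j$ is away from $\pm1$ for free $j$, and near $1$ for pinned $j$. So a critical index $j$ is pinned, and $u=x_{j+1}+O(1/M)$ by \eqref{eq: critical index}. Thus the point is in fact $(\epsilon+O(1/M))$-close.
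\end{proof}

We say that $\mathcal{W}$ \emph{realizes} a shape if there are points of $\mathcal{W}$ and scales $M\to\infty$ such that $x/M\to\xi$, $u/M\to\xi_*$, and $\tau$ converges to a point of $\C\setminus\Sigma$. By Lemma \ref{lm: persistence}, a realizing sequence can be moved to $\tau=i$.

\begin{lemma}\label{lm: some shape}
$\mathcal{W}$ realizes some shape.
\end{lemma}
\begin{proof}
By Lemma \ref{lm: large cycles}, there are points of $\mathcal{W}$ over a fixed small $t_0$ with $M=\Psi\to\infty$. Move them to $t=i/M$. This changes each $x_j$ by $O(\log M)$. After applying a power of $T^2$ we have $|\re x_0|\le1$. By \eqref{eq: imaginary}, along a subsequence $x/M$ converges to a non-constant real vector. By \eqref{eq: critical index}, one of $u,v$ is close to a point of the cycle. After applying $T$ if necessary, it is $u$, and $\tau=\pm i$.
\end{proof}

\subsection{Symbols and moves}

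A \emph{state} is a point with $\tau=i$ that is $\epsilon$-close to a shape, where $\epsilon$ is small and $M$ is large. If $j$ is pinned, then $x_j$ is within $O(\sqrt\epsilon)$ of an even integer. If $j$ is free, then $y_j$ is not real by \eqref{eq: model}, so $\re x_j\notin\Z$. We call
$$n_j=\lfloor\re x_j\rfloor$$
the \emph{symbol} of the free index $j$. Note that $x_j=n_j+O(1)$.

Let $s_0$ be the involution of $\Z$ that exchanges $2k-1$ and $2k$ for every $k$. Let $s_1$ be the one that exchanges $2k$ and $2k+1$. The function $\cos\pi x$ maps each half strip $\{n<\re x<n+1,\ \pm\im x>0\}$ conformally onto the upper or lower half plane. Consider a loop that runs through one of these half planes to a small circle about $1$, goes around the circle, and returns. Continuing an inverse branch along it replaces $n$ by $s_0(n)$. A similar loop about $-1$ replaces $n$ by $s_1(n)$.

For each point of $\Sigma$, fix a loop based at $\tau=i$ that runs through the upper half plane to a small circle about this point, goes around it once, and returns. Denote by $\alpha$ the loop about $0$, and by $\gamma_\omega$ the loop about $2/(\xi_*-\omega)$.

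\begin{lemma}\label{lm: moves}
Start at a state and follow any lift of one of these loops.
\begin{enumerate}
\item The loop $\alpha$ applies $s_0$ to the symbol of every free index.
\item The loop $\gamma_\omega$ applies $s_1$ to the symbols in the class of $\omega$, and fixes the other symbols.
\item For a pinned index $j$, the point $x_j$ stays within $O(\sqrt\epsilon)$ of the same even integer.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lm: persistence}, \eqref{eq: model} holds along the lift. This gives the third statement. For free $j$, the path of $y_j$ is homotopic in $\C\setminus\{\pm1\}$ to that of $1-\tau d_j$, with its endpoints staying in one half plane. Along $\alpha$ the latter is a loop about $1$. Along $\gamma_\omega$ it is a loop about $-1$ if $\xi_{j+1}=\omega$, and it is null-homotopic otherwise.
\end{proof}

Following $\gamma_\omega,\alpha,\gamma_\omega,\alpha$ in turn adds $4$ to the even symbols in the class of $\omega$ and subtracts $4$ from the odd ones. All other symbols are unchanged. The reverse order has the opposite effect. We call either operation a \emph{push} of the class of $\omega$.

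The position of a state is determined up to $O(1)$ by its symbols and by the even integers near its pinned points. Moreover $u$ stays next to a point $x_{j+1}$ with $j$ pinned. So errors do not accumulate. Starting from an $\epsilon/2$-close state, we may repeat a push up to $\epsilon M/10$ times, and all the resulting states are $\epsilon$-close.

\section{Separation of the points of a cycle}\label{sec: separation}

This section is devoted to the following statement.

\begin{proposition}\label{prop: separation}
$\mathcal{W}$ realizes a shape whose coordinates are pairwise distinct.
\end{proposition}

Let $m\ge2$ be the largest number of distinct coordinates of a shape realized by $\mathcal{W}$. We have to show that $m=p$. Below, $o(1)$ refers to a realizing sequence, and we pass to subsequences freely.

\subsection{Maximal shapes}

\begin{lemma}\label{lm: maximal shapes}
Let $(\xi,\xi_*)$ be a realized shape with $m$ distinct coordinates. Then $m$ divides $p$, and $\xi_i=\xi_j$ if and only if $i\equiv j \pmod m$. Along every realizing sequence,
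$$\dist(x_j-x_{j+m},2\Z)\to0\quad\text{for all } j.$$
\end{lemma}
\begin{proof}
Suppose that $\xi_i=\xi_j$ and $\xi_{i+1}\ne\xi_{j+1}$. One of the two indices is free, say $i$. Push its class $\lfloor cM\rfloor$ times, where $c>0$ is small. This moves $x_i$ by $\pm4cM+O(1)$ and $x_j$ by $O(1)$. Distinct coordinates of $\xi$ remain distinct. In the limit we realize a shape with more than $m$ distinct coordinates, which is impossible. So the relation $\xi_i=\xi_j$ is invariant under the shift of indices, and it must be congruence modulo $m$.

If $j$ is pinned, so is $j+m$, and both $x_j$ and $x_{j+m}$ are within $o(1)$ of even integers. Let $j$ be free, and assume first that $\tau=i$. If $n_j$ and $n_{j+m}$ had different parities, the same pushes would move $x_j$ and $x_{j+m}$ in opposite directions, again contradicting the choice of $m$. So the parities agree. Since $y_j-y_{j+m}\to0$, we get $x_j-x_{j+m}=n_j-n_{j+m}+o(1)$.

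For other $\tau$, move to $\tau=i$ along a path in $\C\setminus\Sigma$. On the lift, $y_j-y_{j+m}=o(1)$ and $y_j$ stays away from $\pm1$. So exactly one of $x_j\pm x_{j+m}$ is near $2\Z$, and by continuity it is always the same one.
\end{proof}

Assume from now on that $m<p$. Fix a shape as in Lemma \ref{lm: maximal shapes} and a sequence of states realizing it. At these states,
$$x_j-x_{j+m}=2l_j+o(1),\qquad l_j\in\Z .$$

\subsection{A compact piece of the curve}

We now let the critical value $v$ approach one of the clusters. Choose a coordinate $\omega\neq\xi_*$ of $\xi$. Let $I_0$ be the set of pinned indices and $I_1$ the class of $\omega$. Each is a residue class modulo $m$. Put
$$\tau_\omega=\frac{2}{\xi_*-\omega},\qquad \zeta=2\Big(1-\frac{\tau}{\tau_\omega}\Big),\qquad\Delta=\{|\zeta|\le2\eta\},$$
where $\eta>0$ is small and fixed. From here on, constants may depend on $\eta$.

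Move each state to a point over $\partial\Delta$ along a path in $\C\setminus\Sigma$. Let $\Pi$ be the component of the part of $\hat{\mathcal{C}}$ over $\Delta$ that contains this point. By Lemma \ref{lm: lifting}, $\Pi$ is compact and each $x_j$ has small oscillation on it. After a negligible change of the radius, $\partial\Pi$ is a finite union of circles, each of which covers $\partial\Delta$.

On $\Pi$, the number $y_j$ is near $1$ for $j\in I_0$, near $-1$ for $j\in I_1$, and away from $\pm1$ for all other $j$. So every critical index lies in $I_0\cup I_1$. By \eqref{eq: cycle}, we have $y_j-y_{j+m}=o(1)$ for all $j$, and
$$(1-y_i)+(1+y_j)=\zeta+o(1)\qquad(i\in I_0,\ j\in I_1).$$
Hence every point of $\Pi$ with $|\zeta|\ge\eta$ is of exactly one of the following types.
\begin{itemize}
\item Type 0: $1-y_i=o(1)$ for $i\in I_0$, and $1+y_j=\zeta+o(1)$ for $j\in I_1$.
\item Type 1: $1+y_j=o(1)$ for $j\in I_1$, and $1-y_i=\zeta+o(1)$ for $i\in I_0$.
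\end{itemize}
The type is locally constant, and at least one boundary circle is of type 0. The map $T$ exchanges the roles of the two types and of $I_0$ and $I_1$.

Boundary points of type 0 realize $(\xi,\xi_*)$, and the images under $T$ of boundary points of type 1 realize $(\xi,\omega)$. So Lemma \ref{lm: maximal shapes} applies on all of $\partial\Pi$. Since $x_j-x_{j+m}$ has small oscillation on $\Pi$, the maximum principle gives
\begin{equation}\label{eq: parallel}
x_j-x_{j+m}=2l_j+o(1)\quad\text{uniformly on }\Pi,\text{ for all } j.
\end{equation}
By continuity along the path from the state to $\partial\Pi$, these are the same integers $l_j$ as before.

\begin{lemma}\label{lm: both types}
Some boundary circle of $\Pi$ is of type 1.
\end{lemma}
\begin{proof}
Suppose not. Take $j\in I_1$ and let $S=\sin\frac\pi2(x_j+x_{j+m})$. By \eqref{eq: parallel}, on $\partial\Pi$ we have
$$S^2=1-y_j^2+o(1)=\zeta(2-\zeta)+o(1).$$
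By the argument principle, $S$ has a zero in $\Pi$. At this zero $y_j=y_{j+m}$, so $x_{j+1}=x_{j+m+1}$ by \eqref{eq: cycle}. Then $\rho=1$ by Lemma \ref{lm: proper}. But iterating $F$ also gives $x_j=x_{j+m}$. So $\sin\pi x_j=S=0$ and $\rho=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lm: tight}
For large $M$ we have $l_j=0$ for all $j$.
\end{lemma}
\begin{proof}
Let $j\in I_1$, and suppose that $l_{j+1}\ne0$. Consider the holomorphic function $w=x_{j+1}-v=(1+y_j)/t$ on $\Pi$. By \eqref{eq: parallel}, for every $j'\in I_1$ the number $(1+y_{j'})/t$ differs from $w$ by an even integer plus $o(1)$. At a point where $\dist(w,2\Z)\ge1/2$, it follows from \eqref{eq: critical index} that no index in $I_1$ is critical. So a critical index lies in $I_0$, and $tw=\zeta+o(1)$ at that point.

Moving radially from a boundary circle of type 0, we find a point of type 0 with $\zeta=i\eta$. There $w=w_0$ is large and nearly purely imaginary. Consider the loop in the $w$-plane that goes radially from $w_0$ to the circle $|w|=1/2$, turns once around it, and returns. On this loop $\dist(w,2\Z)\ge1/2$ and $|w|\le|w_0|$. Any lift of it under $w$ satisfies $|\zeta|=|tw|+o(1)<2\eta$, so it cannot reach $\partial\Pi$. Hence the loop lifts to $\Pi$.

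Along the lift put
$$R=\frac{\cos\frac\pi2x_{j+m}}{\cos\frac\pi2x_j},\qquad\text{so that}\qquad R^2=\frac{1+y_{j+m}}{1+y_j}=\frac{w-2l_{j+1}+o(1)}{w}.$$
The loop winds once around $0$ and not around $2l_{j+1}$. So the argument of $R$ changes by $\pm\pi+o(1)$. But at both ends of the lift $|1+y_j|$ is comparable to $\eta$, and \eqref{eq: parallel} gives $R=(-1)^{l_j}+o(1)$. This is a contradiction.

Thus $l_{j+1}=0$ for $j\in I_1$. As $\omega$ was arbitrary, this holds for every free index $j$. By Lemma \ref{lm: both types}, the same argument applies to $T(\Pi)$ and gives $l_{j+1}=0$ for $j\in I_0$.
\end{proof}

So the holomorphic functions
$$\delta_j=x_j-x_{j+m}$$
tend to $0$ uniformly on $\Pi$.

\subsection{Winding numbers}

On $\partial\Pi$ the cycle behaves like a cycle of a quadratic polynomial. We use two facts about $P_c(w)=w^2+c$.
\begin{itemize}
\item There are only finitely many pairs $(c,w)$ such that $w$ has exact period $n$ and multiplier $\rho$. Indeed these pairs lie in an algebraic set, which is bounded because all multipliers tend to $\infty$ with $c$.
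\item If the multiplier of a cycle is a primitive $q$-th root of unity, then there are exactly $q$ attracting petals at each of its points. This is because every cycle of petals attracts the only critical point (see \cite[\S10]{Mil06}).
\end{itemize}

\begin{lemma}\label{lm: winding}
For large $M$, every $\delta_j$ is non-zero on $\partial\Pi$ and has negative winding number along every boundary circle.
\end{lemma}
\begin{proof}
By symmetry we may consider a circle of type 0. On it, $|F'(x_j)|$ is comparable to $1/|t|$ for $j\notin I_0$. By Lemma \ref{lm: tight}, the points $x_j$ with $j\in I_0$ are all within $o(1)$ of one even integer $k$. Put $z_j=x_j-k$ for these $j$. Fix $j_0\in I_0$ and let
$$A=-\frac{\pi^2}{2t}\prod_{l=1}^{m-1}F'(x_{j_0+l}).$$
Then $|A|$ is comparable to $|t|^{-m}$. Since points with congruent indices are within $o(1)$ of each other,
\begin{equation}\label{eq: quadratic}
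z_{j+m}-z_{j'+m}=A\,(z_j^2-z_{j'}^2)(1+o(1))\qquad(j,j'\in I_0).
\end{equation}
The set $I_0$ has $n=p/m\ge2$ elements, and $\prod_{j\in I_0}|z_j|=O(|t|^p)$ by \eqref{eq: multiplier}. So the smallest $|z_j|$ is $O(|t|^m)$. Applying \eqref{eq: quadratic} to the largest and the smallest $|z_j|$, we see that all of them are $O(|t|^m)$.

Now consider $G(w)=A\big(F^m(k+w/A)-k\big)$. For bounded $w$ and $1\le l<m$, the point $F^l(k+w/A)$ is within $O(|t|^{2m-l})$ of $x_{j_0+l}$. Hence
$$G(w)=w^2+Az_{j_0+m}-(Az_{j_0})^2+o(1)$$
locally uniformly in $\C$. So along any sequence of points on circles of type 0, a subsequence of the maps $G$ converges to some $P_c$. The points $Az_j$, $j\in I_0$, converge to a cycle of $P_c$.

We claim that the limit cycle has exact period $n$. The $x_j$ are pairwise distinct at all but finitely many points of $\Pi$, so we may assume that they are distinct along our sequence. If the limit had period $n'<n$, then $n/n'$ distinct fixed points of $G^n$, all of multiplier $\rho$, would merge. This forces $\rho=1$. Each of these fixed points is then multiple, so the limit is a zero of $P_c^n(w)-w$ of order at least $2n/n'$. But this order is $q+1$, where $q$ is the order of the multiplier of the limit cycle, and $q$ divides $n/n'$. Since $n/n'\ge2$, this is impossible.

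So the limit cycle has exact period $n$ and multiplier $\rho$, and there are only finitely many such cycles. It follows that along each circle $A\delta_{j_0}$ stays within $o(1)$ of a non-zero constant. Thus the winding number of $\delta_{j_0}$ is opposite to that of $A$.

The functions $t$ and $F'(x_j)$ with $j\notin I_0\cup I_1$ have winding number $0$. For $j\in I_1$ we have $\sin^2\pi x_j=\zeta(2-\zeta)+o(1)$, so $F'(x_j)$ has positive winding number. Hence $A$ has positive winding number, and $\delta_{j_0}$ has negative winding number. This holds for every $j_0\in I_0$. For $j\notin I_0$ we have $\delta_{j+1}=F'(x_j)\,\delta_j\,(1+o(1))$. So the winding number of $\delta_j$ is at most that of $\delta_{j+1}$, and the lemma follows by going backwards from $I_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: separation}]
If $m<p$, then by Lemma \ref{lm: winding} the holomorphic function $\delta_0$ has negative total winding number along $\partial\Pi$. This contradicts the argument principle. So $m=p$.
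\end{proof}

\section{Irreducibility}\label{sec: irreducibility}

In this section we only use shapes with $\xi_0=0$ and $\xi_*=\xi_1$, and we denote them by $\xi$. The hyperplanes $\xi_i=\xi_j$ are called \emph{walls}, and the components of their complement are called \emph{chambers}. For $\xi$ in a chamber, $0$ is the only pinned index, and every class has one element.

A state is \emph{normalized} if $|x_0|<1/2$ and $u=x_1+O(1/M)$. Near a point of a chamber, such a state has symbols $n=(n_1,\ldots,n_{p-1})$, and we put $n_0=0$. It also has \emph{signs}
$$\chi_j=\operatorname{sign}\re\sin\tfrac\pi2x_j,\qquad 1\le j\le p-1 .$$
Thus $\chi_j=+1$ if $n_j\equiv0,1\pmod4$, and $\chi_j=-1$ otherwise.

We say that $\mathcal{W}$ \emph{reaches} a chamber with signs $\chi$ if it realizes a point of the chamber by normalized states with these signs. By Proposition \ref{prop: separation}, after applying powers of $\sigma$ and $T^2$, we see that $\mathcal{W}$ reaches some chamber.

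\subsection{States in a chamber}

\begin{lemma}\label{lm: uniqueness}
Let $\xi$ lie in a chamber, and let $n$ be an integer vector with $n/M\to\xi$ as $M\to\infty$. For large $M$ there is exactly one normalized state near $\xi$ with symbols $n$. It is a smooth point of $\mathcal{C}$, at which $t$ is a local coordinate.
\end{lemma}
\begin{proof}
For $j\neq 0$, let $L_j$ be the inverse branch of $\cos\pi x$ near $1-id_j$ with values in the strip $n_j<\re x<n_j+1$. Put $c_j=L_j(1-id_j)$ and $c_0=0$. By \eqref{eq: critical values}, any normalized state with symbols $n$ satisfies $x_j=c_j+o(1)$ for all $j$.

On the polydisk of small fixed radius $r$ about $(c_j)$, the equations of $\mathcal{C}$ take the form
$$x_j=L_j\big(\cos\pi x_0+t(x_{j+1}-x_1)\big)\ \ (j\ne0),\qquad x_0=\frac1\pi\arcsin\frac{\rho\,(-t/\pi)^p}{\prod_{j\ne0}\sin\pi x_j}.$$
For $t$ sufficiently close to $i/M$, the right sides are within $O(r^2)+o(1)$ of the center of the polydisk. Their derivatives in $x$ are $O(r)+o(1)$. So they define a contraction of the polydisk. Its unique fixed point depends holomorphically on $t$ and has pairwise distinct coordinates. At $t=i/M$ it is a normalized state.
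\end{proof}

In particular, $\mathcal{C}$ is not empty.

\begin{lemma}\label{lm: chamber}
Let $K$ be a compact convex subset of a chamber, and let $M$ be large. Suppose that $\mathcal{W}$ contains a normalized state at scale $M$ with symbols $n\in MK$. Then for every integer vector $n'\in MK$ with the same signs, $\mathcal{W}$ contains a normalized state at scale $M$ with symbols $n'$.
\end{lemma}
\begin{proof}
By Lemma \ref{lm: moves}, a loop $\gamma_\omega$ applies $s_1$ to one symbol and fixes the others. Following $\alpha,\gamma_\omega,\alpha$ applies $s_0s_1s_0$ to that symbol and fixes the others. The orbits of the group generated by $s_1$ and $s_0s_1s_0$ are $\{0,1\}+4\Z$ and $\{2,3\}+4\Z$. So we can pass from $n$ to $n'$ while staying within a bounded distance of the segment between them. By compactness, Lemma \ref{lm: moves} applies at every step once $M$ is large.
\end{proof}

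Consequently, if $\mathcal{W}$ reaches a chamber with signs $\chi$, then it realizes every point of that chamber with these signs.

\subsection{Crossing the walls}

\begin{lemma}\label{lm: walls}
Suppose that two chambers are adjacent along a wall, and that $\mathcal{W}$ reaches the first one with signs $\chi$. Then it reaches the second one. If the wall is $\xi_1=\xi_{j+1}$ with $1\le j\le p-1$, then it reaches the second chamber with either value of the $j$-th sign, and with the other signs equal to those of $\chi$.
\end{lemma}
\begin{proof}
Let $\xi$ be a point of the common face that lies on only one wall, say $\xi_{i}=\xi_{i'}$. We use the moves of the shape $\xi$, with a small fixed $\epsilon$. Start from normalized states with signs $\chi$ that realize a point of the first chamber within $\epsilon/100$ of $\xi$.

Since $p\ge3$, the pairs $\{i,i'\}$ and $\{i+1,i'+1\}$ are different. So $\xi_{i+1}\ne\xi_{i'+1}$, and we may assume that $i$ is free. Its class does not contain $i'$. Push this class $\lfloor\epsilon M/20\rfloor$ times, in the direction that takes $x_i$ past $x_{i'}$. In the limit, the cycle has its shape in the second chamber. The index $0$ is pinned, so $x_0$ stays near $0$. The pushes preserve the signs of all indices that are free for $\xi$.

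If the wall does not involve the index $1$, then $0$ is the only pinned index. So $u$ stays next to $x_1$, and we are done.

Suppose now that the wall is $\xi_1=\xi_{j+1}$. The pinned indices are $0$ and $j$. Along the whole path,
$$|y_1-y_{j+1}|=|t|\,|x_2-x_{j+2}|$$
is bounded below, while the imaginary parts of the points of the cycle are bounded. So $|x_1-x_{j+1}|\ge c$ for some $c>0$ independent of $\epsilon$ and $M$. By Lemma \ref{lm: persistence}, $u$ is always within $O(1/M)$ of $x_1$ or of $x_{j+1}$. By continuity it stays next to $x_1$, and the final states are normalized.

It remains to change the $j$-th sign. To each index attach an even integer: the even endpoint of $[n_l,n_l+1]$ if the index $l$ is free, and the nearby even integer if it is pinned. The loop $\alpha$ does not change these integers, and $\gamma_\omega$ changes those in its class by $\pm2$. So at some moment between two loops, the indices $1$ and $j+1$ have the same even integer $k$. Insert $\alpha$ twice at this moment. By Lemma \ref{lm: moves} this changes no symbol of a free index. We compare the original path with the modified one.

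Along both paths, for $l\in\{1,j+1\}$, the point $x_l$ is within $O(\sqrt\epsilon)$ of a model $X_l(\tau)$. For a free index the model is the analytic continuation of a solution of $\cos\pi X_l=1-\tau d_l$, and for a pinned index it is a constant. The models for the two paths agree outside the inserted part. On the inserted part,
$$X_l=k\pm\frac1\pi\sqrt{2d_l\tau}\,(1+O(\tau))\quad\text{near }\tau=0 .$$
Since $d_1\ne d_{j+1}$, the difference $X_1-X_{j+1}$ winds exactly once around $0$ on the inserted part, while $t$ winds twice. Now
$$2\sin^2\tfrac\pi2x_j=1-y_j=t\,(u-x_{j+1})=t\,(X_1-X_{j+1})\big(1+O(\sqrt\epsilon)\big).$$
So the total changes of the argument of $\sin\frac\pi2x_j$ along the two paths differ by $3\pi+O(\sqrt\epsilon)$. At the ends of both paths, $1-y_j$ is nearly purely imaginary. Hence the two values of $\chi_j$ are opposite, and the other signs are the same.
\end{proof}

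\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm: irreducible}]
By Lemma \ref{lm: low periods} we may assume that $p\ge3$. By Lemma \ref{lm: walls}, $\mathcal{W}$ reaches every chamber. Start in the chamber
$$\xi_1<\xi_2<\cdots<\xi_{p-1}<\xi_0 ,$$
and cross the walls $\xi_1=\xi_{j+1}$ for $j=1,\ldots,p-1$ in turn. At the $j$-th wall choose the $j$-th sign to be $+1$. We find that $\mathcal{W}$ reaches the chamber
$$\xi_2<\cdots<\xi_{p-1}<\xi_0<\xi_1$$
with all signs equal to $+1$.

Fix a vector $n^*$ in this chamber whose coordinates are multiples of $4$. We choose it independently of $\mathcal{W}$. By Lemma \ref{lm: chamber}, for some arbitrarily large integer $N$, the set $\mathcal{W}$ contains a normalized state at scale $N$ with symbols $Nn^*$. Here we use that moving $t$ along the imaginary axis by a bounded factor changes the scale but not the symbols. By the same lemma we can change the symbols from $Nn^*$ to $(N+1)n^*$, and then change the scale to $N+1$. By induction, $\mathcal{W}$ contains a normalized state at scale $N$ with symbols $Nn^*$ for \emph{every} large $N$.

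By Lemma \ref{lm: uniqueness}, such a state exists, is unique, and is a smooth point of $\mathcal{C}$. So any two choices of $\mathcal{W}$ have a point in common, and they coincide. Thus $\mathcal{P}_p(\rho)$ is non-empty and connected, and $\Per_p(\rho)$ is irreducible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: attracting}]
By the implicit function theorem, the pairs consisting of a map $f_{a,b}$ and an attracting cycle of exact period $p$ form a complex surface. The multiplier is a holomorphic map from this surface to the unit disk. Its fiber over $\rho$ is the image of $\mathcal{P}_p(\rho)$, so it is a non-empty connected curve. Hence the multiplier is an open surjection onto the disk with connected fibers. So the surface is connected, and so is its projection to the parameter space.
\end{proof}

\section{The genus}\label{sec: genus}

\begin{proof}[Proof of Theorem \ref{thm: genus}]
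Connectedness was proved in \S\ref{sec: irreducibility}. By Lemma \ref{lm: low periods} it remains to show that the genus is infinite for $p\ge3$.

Fix $\xi$ in a chamber and a large integer $N$, and let $M$ be very large. Consider the loops $\alpha$, $\gamma_{\xi_2}$ and $\gamma_{\xi_3}$. Replace them by homotopic simple loops that meet only at $\tau=i$ and bound disjoint disks. We may assume that, apart from the base point, they avoid the countably many critical values of $t$ on $\hat{\mathcal{C}}$. By Lemma \ref{lm: moves}, these loops act on the symbols by $s_0$ on all coordinates, by $s_1$ on $n_1$, and by $s_1$ on $n_2$, respectively.

Let $\Gamma$ be the following graph in $\hat{\mathcal{C}}$. Its vertices are the normalized states whose symbols lie in a cube of side $N$ near $M\xi$. By Lemma \ref{lm: uniqueness} there are $V=N^{p-1}$ of them, and $t$ is unramified at each. Its edges are those lifts of the three loops that join two vertices. There are $3V-O(V/N)$ edges.

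On $\Gamma$, the only index with $y_j$ near $\pm1$ is $j=0$, and $x_0$ is near $0$. So no non-trivial element of $\langle T,\sigma\rangle$ maps a point of $\Gamma$ into $\Gamma$. Hence a regular neighborhood $U$ of $\Gamma$ embeds in $\mathcal{P}_p(\rho)$. Its Euler characteristic is $-2V+O(V/N)$.

We count the boundary circles of $U$. At most $O(V/N)$ of them pass by a vertex at which an edge is missing. Every other circle covers a boundary curve of a neighborhood of the three loops. It cannot cover the outer boundary curve, since that curve acts on $n_1$ by $s_0s_1$ or $s_1s_0$, and these permutations have no finite orbit. So it runs along the lifts of a single loop. Each loop acts as an involution without fixed points, so the circle follows exactly two edges. There are at most $3V/2$ such circles.

If $g$ is the total genus of $U$, we conclude that
$$2g\ge 2V-\tfrac32V-O(V/N)=\tfrac12V-O(V/N).$$
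As $N$ is arbitrary, $\mathcal{P}_p(\rho)$ has infinite genus.
\end{proof}

\end{document}
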